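\documentclass[reqno,letterpaper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\operatorname{\mathbb E}}
\renewcommand{\Pr}{\operatorname{\mathbb P}}
\newcommand{\bdn}{\mathbf{d_n}}
\newcommand{\Gdn}{G_{\mathbf{d_n}}}
\newcommand{\Gpdn}{G^P_{\mathbf{d_n}}}
\newcommand{\eps}{\epsilon}

\title{A short proof that the degree-restricted random process\\ is far from uniform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The degree-restricted random process builds a graph by adding random edges one at a time, never letting a vertex exceed its prescribed degree.
Molloy, Surya and Warnke proved by an intricate switching argument that, for bounded degree sequences that are not nearly regular, the outcome is far from a uniform random graph with the same degrees.

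In this paper we give a short proof of their theorem, including its exponential error bounds.
The main idea is to center the number of edges between low-degree vertices so that its expected change in each step is a square, up to a negligible error.
One application of the Azuma--Hoeffding inequality then replaces the switching analysis.
The same idea yields the analytic inequality that Molloy, Surya and Warnke left open.
\end{abstract}

\section{Introduction}
A random greedy algorithm is often the easiest way to produce an object that satisfies given constraints, but it can be hard to say how its output is distributed.
A basic example is the \emph{degree-restricted random $\bdn$-process}, where $\bdn=(d_1,\dots,d_n)$ is a graphic degree sequence.
It begins with no edges on the vertex set $[n]=\{1,\dots,n\}$.
A vertex~$v$ is \emph{unsaturated} while its degree is below~$d_v$, and each step joins a uniformly random pair of distinct, non-adjacent, unsaturated vertices, until there is no such pair.
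We say that the process \emph{completes} if its final graph has degree sequence~$\bdn$.
For bounded degrees this is the typical outcome, by work of Ruci\'nski and Wormald~\cite{RW}.

Write $\Gpdn$ for the final graph conditioned on completing, and $\Gdn$ for a graph chosen uniformly among all simple graphs with degree sequence~$\bdn$.
The two models are \emph{contiguous} if the same events have probability tending to one in both.
Wormald~\cite[Conjecture~6.3]{Wreg} conjectured contiguity for $d$-regular sequences, which Harangi and M\'arton~\cite{HM} recently disproved for every fixed $d\ge 31$.
For sequences that are not nearly regular, the question was settled earlier by Molloy, Surya and Warnke~\cite{MSW}.
Below, $n_j$ is the number of vertices~$v$ with $d_v=j$.

\begin{theorem}[Non-contiguity~\cite{MSW}]\label{final}
Let an integer $\Delta\ge2$ and a real $\xi\in(0,1)$ be fixed.
If $\bdn\in\{1,\dots,\Delta\}^n$ is graphic and $n_j\le(1-\xi)n$ for all~$j$, then $\Gpdn$ and $\Gdn$ are not contiguous.
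\end{theorem}

Our contribution is a short proof of this theorem and of its quantitative form, Theorem~\ref{transferred} below.
To our knowledge, the switching proof in~\cite{MSW} was the only one available.
Our analysis of the process uses no outside result other than the Azuma--Hoeffding inequality.

\subsection{Main result: excess of small edges}\label{sec:mainresult}
We distinguish the models by the same statistic as~\cite{MSW}.
Given an integer $1\le k<\Delta$, let $S:=\{v\in[n]:d_v\le k\}$, and let $X_k(G)$ count the \emph{small edges} of~$G$, meaning those with both endpoints in~$S$.
The relevant assumption is
\begin{equation}\label{keyassumption}
\xi n\le |S|\le(1-\xi)n,
\end{equation}
and the relevant parameters are
\begin{equation}\label{def:mu}
m:=\frac12\sum_{v\in[n]}d_v,\qquad s:=\sum_{v\in S}d_v,\qquad q:=\frac{s}{2m},\qquad \mu:=\frac{s^2}{4m}=q^2m.
\end{equation}
Note that $n/2\le m\le\Delta n/2$, and that~\eqref{keyassumption} gives $\xi^2n/(2\Delta)\le\mu\le m$.

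\begin{theorem}[Excess of small edges]\label{transferred}
Let an integer $\Delta\ge2$ and a real $\xi\in(0,1)$ be fixed.
Suppose that $\bdn\in\{1,\dots,\Delta\}^n$ is graphic, and that~\eqref{keyassumption} holds for some $k=k(\bdn)$.
\begin{enumerate}[(i)]
\item For every $\eps=\eps(n)\gg n^{-1/2}$ we have
\[
\Pr\bigl(|X_k(\Gdn)-\mu|<\eps\mu\bigr)\ge1-e^{-\Omega(\eps^2n)}.
\]
\item For $\beta:=\xi^3/(128\Delta^4)$ we have
\[
\Pr\bigl(X_k(\Gpdn)>(1+\beta)\mu\bigr)\ge1-e^{-\Omega(n)}.
\]
\end{enumerate}
The implicit constants depend only on $\xi$ and~$\Delta$.
\end{theorem}

This is the main result~\cite[Theorem~2]{MSW}, with an explicit~$\beta$, and with~(ii) in the stronger one-sided form of~\cite[Remark~4 and Appendix~A.4]{MSW}.
Part~(i) is routine, and we prove it in Appendix~\ref{sec:uniform}.
The substance of the theorem is part~(ii).

To deduce Theorem~\ref{final}, take the least~$k$ with $n_1+\dots+n_k\ge\xi n/2$.
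This sum is less than $\xi n/2+(1-\xi)n$, so $k<\Delta$ and~\eqref{keyassumption} holds with $\xi/2$ in place of~$\xi$.
For the corresponding~$\beta$, the event $X_k>(1+\beta)\mu$ has probability $e^{-\Omega(n)}$ in~$\Gdn$ and $1-e^{-\Omega(n)}$ in~$\Gpdn$.
So the models are not contiguous, and their total variation distance is $1-e^{-\Omega(n)}$.

\subsection{Proof strategy: completing the square}\label{sec:strategy}
We first describe the idea informally.
Let $p_i$ be the proportion of the unsaturated vertices that lie in~$S$ after $i$~steps.
The endpoints of the next edge are nearly independent uniform unsaturated vertices.
So this edge has about $2p_i$ endpoints in~$S$ on average, and it is small with probability about~$p_i^2$.
The total number of endpoints in~$S$ is prescribed to be $s=2qm$, which suggests that $\sum_ip_i\approx qm$ and
\begin{equation}\label{eq:heuristic}
X_k-\mu\;\approx\;\sum_{0\le i<m}p_i^2-q^2m\;\approx\;\sum_{0\le i<m}(p_i-q)^2.
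\end{equation}
No term of the last sum is negative, so we do not need to know how $p_i$ evolves.
It is enough to find linearly many steps in which $p_i$ is far from~$q$, and the first steps will do.
Indeed, $S$ consists of the vertices of lowest degree, so its share~$p_0$ of the vertices exceeds its share~$q$ of the degrees, and early on $p_i$ changes by only $O(1/n)$ per step.

To make~\eqref{eq:heuristic} rigorous, we give weight $1-q$ to the vertices in~$S$ and weight $-q$ to the others, and we give each edge the product of the weights of its endpoints.
A completed graph then has total edge weight exactly $X_k-\mu$, while the next edge has expected weight about $(p_i-q)^2$.

\subsection{Comparison: earlier arguments and related ideas}
The proof in~\cite{MSW} compares the probabilities of graphs that differ by a switching of two edges.
This comparison can go the wrong way for individual graphs.
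It is therefore carried out for clusters of graphs in a multigraph version of the process, by pairing up edge orderings, and the conclusion is afterwards transferred to simple graphs.
We work directly with the original process and never compare the probabilities of two graphs, so these steps all disappear.
We also need neither the differential equation method nor the local limit found by R\'ath, Sz\H{o}ke and Warnke~\cite{RSW}.

Several ingredients are not new.
Besides the statistic~$X_k$, we owe to~\cite{MSW} the intuition that the discrepancy comes from choosing vertices uniformly rather than in proportion to their unused degree.
The degree count in Observation~\ref{obs:available}, the edge replacement in Section~\ref{sec:completion} and the standard argument of Appendix~\ref{sec:uniform} also appear there.
Our total edge weight is, up to normalization, Newman's assortativity coefficient~\cite{Newman} for the partition into $S$ and its complement.
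Behind~\eqref{eq:heuristic} is the classical fact that conditionally independent, identically distributed random variables are non-negatively correlated, known in population genetics as the Wahlund effect.
Harangi and M\'arton~\cite{HM} apply this fact to the arrival times of two edges at a vertex, whereas we apply it to the two endpoints of an edge.
That growth over time can create positive degree correlations was observed, in a different model, by Callaway, Hopcroft, Kleinberg, Newman and Strogatz~\cite{CHKNS}.

\section{Unconditioned $\bdn$-process: main technical result}\label{sec:technical}
In this section we reduce Theorem~\ref{transferred}~(ii) to a statement about the process without conditioning.
We write $H_i$ for its graph after $i$~steps.

\subsection{Preliminaries: available pairs}
Call a simple graph~$H$ on~$[n]$ \emph{admissible} if $\deg_H(v)\le d_v$ for all~$v$, and let $U(H)$ be its set of unsaturated vertices.
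A pair of vertices is \emph{available} if they are distinct, non-adjacent and unsaturated.
We write $N_H[x]$ for the set consisting of~$x$ and its neighbors.

\begin{observation}[Most pairs are available]\label{obs:available}
Let $H$ be admissible with $m-\ell$ edges, and let $U=U(H)$.
\begin{enumerate}[(a)]
\item We have $2\ell/\Delta\le|U|\le2\ell$.
\item Each $x\in U$ has $|N_H[x]|\le\Delta$, so at most $\Delta|U|$ of the ordered pairs in $U\times U$ are unavailable.
\item If $\ell>\Delta^2/2$, then some pair is available.
\end{enumerate}
\end{observation}
\begin{proof}
The numbers $d_x-\deg_H(x)$ with $x\in U$ lie between $1$ and~$\Delta$ and sum to~$2\ell$, which gives~(a).
Each $x\in U$ has at most $\Delta-1$ neighbors, which gives~(b).
If $\ell>\Delta^2/2$, then $|U|>\Delta$ by~(a), so (c) follows from~(b).
\end{proof}

\subsection{Main technical result: a non-asymptotic bound}
In the following theorem, $\Delta$ and $\xi$ need not be constants.

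\begin{theorem}[Main technical result]\label{main}
Let $\Delta\ge2$ and $\xi\in(0,1)$, and suppose that $\bdn\in\{1,\dots,\Delta\}^n$ is graphic and satisfies~\eqref{keyassumption}.
Set $\delta:=\xi/(4\Delta)$.
If $\delta^3\sqrt n\ge8\Delta^3$, then
\[
\Pr\Bigl(\text{the process completes and }X_k(H_m)\le\mu+\delta^3n/4\Bigr)\le\exp\Bigl(-\frac{\delta^6n}{256\Delta}\Bigr).
\]
\end{theorem}

We prove Theorem~\ref{main} in Section~\ref{sec:core}.
The next lemma shows that conditioning on completing costs only a constant factor.
Such bounds are known (see~\cite{RW} and~\cite[Appendix~A.3]{MSW}), and we give a short proof in Section~\ref{sec:completion}.

\begin{lemma}[Cost of conditioning]\label{completion}
If $\bdn\in\{1,\dots,\Delta\}^n$ is graphic and $m\ge3\Delta^2$, then the process completes with probability at least $c_\Delta:=(6\Delta^2)^{-6\Delta^2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{transferred}~(ii)]
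For large~$n$, Theorem~\ref{main} and Lemma~\ref{completion} give
\begin{equation}\label{eq:conditioned}
\Pr\bigl(X_k(\Gpdn)\le\mu+\delta^3n/4\bigr)\le c_\Delta^{-1}\exp\Bigl(-\frac{\delta^6n}{256\Delta}\Bigr).
\end{equation}
The right-hand side is $e^{-\Omega(n)}$.
Since $\beta=\delta^3/(2\Delta)$ and $\mu\le\Delta n/2$, we have $\beta\mu\le\delta^3n/4$, and the claim follows.
\end{proof}

\begin{remark}[Some nearly regular sequences]
For fixed~$\Delta$, Theorem~\ref{final} remains true when $\xi=\xi(n)$ tends to zero, provided that $\xi\gg n^{-1/6}$.
Indeed, choose~$k$ and halve~$\xi$ as in Section~\ref{sec:mainresult}.
Then $\delta^3\sqrt n\to\infty$, so the probability of $X_k>\mu+\delta^3n/4$ tends to one in~$\Gpdn$ by~\eqref{eq:conditioned}, and to zero in~$\Gdn$ by~\eqref{eq:uniform} below.
\end{remark}

\section{Core martingale argument}\label{sec:core}
In this section we prove Theorem~\ref{main}, and we assume its hypotheses throughout.
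Define
\[
w(v):=\begin{cases}1-q&\text{if }v\in S,\\ -q&\text{if }v\notin S,\end{cases}
\qquad w(U):=\sum_{v\in U}w(v),
\qquad W(H):=\sum_{xy\in E(H)}w(x)w(y).
\]
Note that $|w(v)|\le1$ for all~$v$.

\subsection{Key lemmas: total weight, drift and initial bias}
We need three facts about these weights.
The first explains their choice.

\begin{lemma}[Total weight]\label{weight}
Every graph~$G$ with degree sequence~$\bdn$ satisfies $W(G)=X_k(G)-\mu$.
\end{lemma}
\begin{proof}
We have $w(x)w(y)=\mathbf 1_S(x)\mathbf 1_S(y)-q\bigl(\mathbf 1_S(x)+\mathbf 1_S(y)\bigr)+q^2$.
Summing over the $m$~edges and using $s=2qm$ gives $W(G)=X_k(G)-qs+q^2m=X_k(G)-q^2m$.
\end{proof}

The second says that the next edge has essentially non-negative expected weight, whatever has happened so far.

\begin{lemma}[The drift is nearly a square]\label{drift}
Let $H$ be admissible with $m-\ell$ edges, where $\ell>\Delta^2/2$, and let $U=U(H)$.
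A uniformly random available pair~$xy$ satisfies
\[
\E\bigl[w(x)w(y)\bigr]\ge\Bigl(\frac{w(U)}{|U|}\Bigr)^2-\frac{\Delta^2}{\ell}.
\]
\end{lemma}
\begin{proof}
The average of $w(x)w(y)$ over all ordered pairs in $U\times U$ is $(w(U)/|U|)^2$.
Its average~$A$ over the available ordered pairs is the expectation in question.
By Observation~\ref{obs:available}, the proportion~$\theta$ of unavailable pairs satisfies $\theta\le\Delta/|U|\le\Delta^2/(2\ell)$.
All products $w(x)w(y)$ lie in $[-1,1]$, so
\[
\bigl(w(U)/|U|\bigr)^2\le(1-\theta)A+\theta\le A+2\theta\le A+\Delta^2/\ell.\qedhere
\]
\end{proof}

The third says that the square is bounded away from zero during the first $\delta n/2$ steps.

\begin{lemma}[Initial bias]\label{bias}
If $H$ is admissible with at most $\delta n/2$ edges, then $w(U(H))\ge\delta n$.
\end{lemma}
\begin{proof}
We have $w([n])=|S|-qn$, and $d_y-d_x\ge1$ whenever $x\in S$ and $y\notin S$.
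Using~\eqref{keyassumption}, it follows that
\begin{equation}\label{eq:bias}
2m\cdot w([n])=|S|(2m-s)-(n-|S|)s=\sum_{x\in S,\,y\notin S}(d_y-d_x)\ge|S|(n-|S|)\ge\frac{\xi n^2}{2}.
\end{equation}
Since $2m\le\Delta n$, this gives $w([n])\ge2\delta n$.
Isolated vertices are unsaturated, so $H$ has at most $\delta n$ saturated vertices.
Each has weight at most one, and thus $w(U(H))\ge2\delta n-\delta n$.
\end{proof}

\subsection{Concentration: proof of Theorem~\ref{main}}
The Azuma--Hoeffding inequality~\cite{Azuma,Hoeffding} states that, if $Z_1,\dots,Z_N$ are martingale differences with $|Z_i|\le b$, then
\begin{equation}\label{eq:azuma}
\Pr\bigl(Z_1+\dots+Z_N\le-t\bigr)\le\exp\Bigl(-\frac{t^2}{2Nb^2}\Bigr)\qquad\text{for all }t\ge0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Set $M:=m-\lceil\sqrt n\rceil$.
The hypotheses imply $\delta\le1/8$ and $\sqrt n\ge8\Delta^3\ge64$.
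Hence $M>\delta n/2$, and by Observation~\ref{obs:available}~(c) the process always runs for at least $M$~steps.
For $0\le i<M$, let
\[
Y_i:=W(H_{i+1})-W(H_i)\qquad\text{and}\qquad D_i:=\E\bigl[Y_i\mid H_0,\dots,H_i\bigr].
\]
Lemma~\ref{drift} with $\ell=m-i\ge\sqrt n$ gives $D_i\ge-\Delta^2/\sqrt n$.
For $0\le i\le\delta n/2$, Lemma~\ref{bias} and $|U(H_i)|\le n$ improve this to $D_i\ge\delta^2-\Delta^2/\sqrt n$.
Since $M\le\Delta n/2$, every run of the process satisfies
\begin{equation}\label{eq:totaldrift}
\sum_{0\le i<M}D_i\ge\frac{\delta^3n}{2}-\frac{\Delta^3\sqrt n}{2}.
\end{equation}
The martingale differences $Y_i-D_i$ are at most~$2$ in absolute value.
By~\eqref{eq:azuma}, the inequality
\begin{equation}\label{eq:noise}
\sum_{0\le i<M}(Y_i-D_i)>-\frac{\delta^3n}{8}
\end{equation}
therefore fails with probability at most $\exp\bigl(-\delta^6n/(256\Delta)\bigr)$.

Now suppose that~\eqref{eq:noise} holds and the process completes.
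The last $\lceil\sqrt n\rceil\le\Delta^3\sqrt n/2$ edges each have weight at least~$-1$.
So Lemma~\ref{weight} and inequalities~\eqref{eq:totaldrift}--\eqref{eq:noise} give
\[
X_k(H_m)-\mu=W(H_m)\ge\sum_{0\le i<M}Y_i-\frac{\Delta^3\sqrt n}{2}>\frac{3\delta^3n}{8}-\Delta^3\sqrt n\ge\frac{\delta^3n}{4},
\]
where the last step uses $\delta^3\sqrt n\ge8\Delta^3$.
\end{proof}

\section{Cost of conditioning: deferred proof}\label{sec:completion}
It remains to prove Lemma~\ref{completion}.
We show that every admissible graph with $3\Delta^2$ edges missing can still be completed, so that a bounded number of lucky steps suffices.

\begin{proof}[Proof of Lemma~\ref{completion}]
Set $L:=3\Delta^2$.
By Observation~\ref{obs:available}~(c), the process always runs for at least $m-L$ steps.
Condition on $H:=H_{m-L}$, and let $G$ be an admissible graph containing~$H$ with as many edges as possible, say $m-\ell$.

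We claim that $\ell=0$.
Suppose not.
As $G$ has no available pair, we have $1\le\ell\le\Delta^2/2$.
Since $\sum_v(d_v-\deg_G(v))=2\ell\ge2$, we can choose $a,b\in U(G)$ such that either $a\ne b$, or $a=b$ and $\deg_G(a)\le d_a-2$.
The set $N_G[a]\cup N_G[b]$ has at most $2\Delta$ vertices, so it meets at most $2\Delta^2$ edges of~$G$.
There are $L-\ell>2\Delta^2$ edges in $E(G)\setminus E(H)$, so one of them, say~$xy$, avoids this set.
Replacing $xy$ by $ax$ and~$by$ gives an admissible graph that contains~$H$ and has more edges than~$G$, a contradiction.

Thus $G$ has degree sequence~$\bdn$.
Fix an order of the $L$~edges in $E(G)\setminus E(H)$.
Each of them is available once its predecessors have been added to~$H$, and by Observation~\ref{obs:available}~(a) there are then at most $(2L)^2$ available pairs.
So the process adds exactly these edges with probability at least $(2L)^{-2L}=c_\Delta$.
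\end{proof}

\section{Epilogue: differential equations}\label{sec:diffeq}
We close with the problem posed in~\cite[Section~6]{MSW}, which asks for a derivation of the discrepancy from the differential equations of the process.
This section is not needed for the proofs above.

Suppose that $n_j/n\to r_j$ for each $1\le j\le\Delta$, where $0<\sum_{j\le k}r_j<1$.
Put $T:=\frac12\sum_jjr_j$, and let $q$ now denote the limiting value $\sum_{j\le k}jr_j/(2T)$.
The equations of~\cite{MSW} describe the rescaled number $u_j(t)$ of unsaturated vertices with prescribed degree~$j$ after $tn$~steps by
\[
u_j=r_jF_j(\lambda),\qquad u=\sum_ju_j,\qquad \lambda'=\frac2u,\qquad\lambda(0)=0,\qquad\text{where }F_j(z):=e^{-z}\sum_{0\le h<j}\frac{z^h}{h!}.
\]
With $p:=\sum_{j\le k}u_j/u$, they give $\rho_k:=\int_0^Tp(t)^2\,\mathrm dt$ as the rescaled number of small edges, whereas $\mu/n$ tends to $\hat\rho_k:=q^2T$.
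The task is to show that $\rho_k\ne\hat\rho_k$.
In~\cite{MSW} this is done analytically under the extra assumption $2T>k\sqrt{2\Delta+1}$.

Completing the square removes this assumption.
We have $\mathrm dt=\frac12u\,\mathrm d\lambda$ and $\int_0^\infty F_j(z)\,\mathrm dz=j$.
Hence $\lambda$ increases from $0$ to~$\infty$ as $t$ runs through $[0,T)$, and
\[
\int_0^Tp(t)\,\mathrm dt=\frac12\sum_{j\le k}r_j\int_0^\infty F_j(z)\,\mathrm dz=qT.
\]
This yields the exact form of~\eqref{eq:heuristic}:
\[
\rho_k-\hat\rho_k=\int_0^T\bigl(p(t)-q\bigr)^2\,\mathrm dt.
\]
The function~$p$ is continuous, and as in~\eqref{eq:bias} we have $2T(p(0)-q)=\sum_{i\le k<j}(j-i)r_ir_j>0$.
Therefore $\rho_k>\hat\rho_k$.

\appendix
\section{Appendix: small edges in the uniform model}\label{sec:uniform}
We use the configuration model in the following form.
Give each vertex~$v$ a set of $d_v$~points, list all $2m$ points in uniformly random order, and turn positions $2j-1$ and~$2j$ into an edge for each $1\le j\le m$.
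Conditioned on being simple, the resulting multigraph is distributed as~$\Gdn$.
Moreover, if all degrees lie in $\{1,\dots,\Delta\}$ and $n$ is large in terms of~$\Delta$, then it is simple with probability at least some $c'_\Delta>0$ that depends only on~$\Delta$; see~\cite{Bollobas,Janson}.

\begin{proof}[Proof of Theorem~\ref{transferred}~(i)]
Let $X$ be the number of small edges of the multigraph, including loops.
Then
\[
\E X=m\cdot\frac{s(s-1)}{2m(2m-1)}=\mu-\frac{s(2m-s)}{4m(2m-1)},
\]
so $|\E X-\mu|\le1$.
Exchanging two points in the list changes $X$ by at most one.
Reveal the list one entry at a time.
Given the entries so far, exchanging two unused points $a$ and~$b$ is a bijection between the lists that continue with~$a$ and those that continue with~$b$.
So the Doob martingale of~$X$ has $2m\le\Delta n$ differences, each at most one in absolute value.
Applying~\eqref{eq:azuma} to both tails and then conditioning on simplicity, we obtain
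\begin{equation}\label{eq:uniform}
\Pr\bigl(|X_k(\Gdn)-\mu|\ge t+1\bigr)\le\frac{2}{c'_\Delta}\exp\Bigl(-\frac{t^2}{2\Delta n}\Bigr)\qquad\text{for all }t\ge0.
\end{equation}
Take $t:=\eps\mu/2\ge\eps\xi^2n/(4\Delta)$.
Since $\eps^2n\to\infty$, for large~$n$ we have $t+1\le\eps\mu$, and the right-hand side of~\eqref{eq:uniform} is $e^{-\Omega(\eps^2n)}$.
\end{proof}

\end{document}
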